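# The hadron pair forward-backward asymmetry to all orders in the pair mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward-backward asymmetry of a hadron pair gives access to neutral-current couplings and to di-hadron fragmentation functions. Its power corrections have so far been calculated at tree level and up to twist-4. In this paper, we derive a representation of the pair cross section that is exact in the ratio $M_h/Q$ of the pair mass to the collision energy. It holds for every partial wave and separates the twist-2 contribution from the dynamical higher twists. The method is to project the cross section onto an arbitrary light-like direction and invert the projection in closed form. The twist-2 parts of the asymmetries follow at any order in $\alpha_s$, and known coefficient functions give the azimuthally averaged one at NNLO. We show that these mass corrections commute with resonance decays. We also obtain a Wandzura-Wilczek relation for all partial waves and a lower bound on the dynamical twist-4 contribution. The dynamical terms themselves are not calculated.

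## I. Introduction

The $Z$ boson couples differently to left- and right-handed fermions. A fermion produced in electron positron annihilation therefore prefers one hemisphere, and this forward-backward asymmetry is a standard probe of the weak mixing angle [1]. For quarks it has to be inferred from hadrons. A hadron pair whose mass $M_h$ is small compared with the energy $Q$ is described by di-hadron fragmentation functions (DiFFs) [2,3]. These obey the same collinear factorization as single-hadron functions [4].

Yang and Li [5] defined forward-backward asymmetries for such a pair and calculated them from the tree-level cross section at twist-4. The subject has developed in two separate directions. At leading power, the single-inclusive coefficient functions, including the asymmetric one, are known at NNLO [6], and the energy spectrum is known at N$^3$LO [7]. DiFF fits [8] and di-hadron cross sections [9,10] have also reached NNLO.

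Beyond leading power, the cross section has been expanded at tree level up to $1/Q^2$ [5,11,12]. Lorentz invariance gives relations of the Wandzura-Wilczek type [13] for the twist-3 fragmentation functions of spin-1/2 and spin-1 hadrons [14,15]. Otherwise, masses are usually included by rescaling the momentum fraction [16].

In deep inelastic scattering the twist-2 mass corrections are known to all orders [17,18]. That derivation uses local operators, which fragmentation lacks, and a pair can also carry any angular momentum. Here we solve the problem for pairs. The main results are the cross section in Eq. (19) and the asymmetries in Eqs. (22) and (29), which to our knowledge are new. The idea of sorting power corrections by Lorentz representations is Nachtmann's [17], and Chang et al. [19] applied it to hadron detectors. Our projection is a horospherical transform, and its inverse is related to constructions of Toller and Cormack [20]. We prove the formulas we need directly.

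We treat the three asymmetries that survive integration over the jet transverse momentum. The other three of Ref. [5] require a measured jet axis and are not considered. In Sec. II we define the asymmetries and derive the cross section. In Sec. III we evaluate the asymmetries and discuss the twist-4 terms. Sec. IV is a summary.

## II. The differential cross section

### A. The forward-backward asymmetry

We consider $e^-e^+\to h_1(p_1)+h_2(p_2)+X$ through one photon or $Z$ of momentum $q$, with unpolarized beams and no observed spins. Let $p_h=p_1+p_2$, $z=2p_h\cdot q/Q^2$ and $\kappa=M_h/Q$. The pair has rapidity $\eta>0$ in the center-of-mass frame, so that $z=2\kappa\cosh\eta$. We define

$$
\zeta=\kappa e^{\eta}=\frac{z+\sqrt{z^2-4\kappa^2}}{2},\qquad
\delta=\frac{\kappa^2}{\zeta^2-\kappa^2},\qquad
\mu=\sqrt{\delta(1+\delta)}=\frac{M_h}{2|\vec p_h|}. \tag{1}
$$

The angle between the electron and $\vec p_h$ is $\theta$. In the pair rest frame, $h_1$ has polar angle $\theta_R$ with respect to the pair axis and azimuth $\phi$ relative to the electron. The light-cone momentum fraction $\xi$ of $h_1$ within the pair is linear in $\cos\theta_R$.

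Write $[d\sigma]=d\sigma/dM_h^2\,dz\,d\omega$ with $d\omega=d\cos\theta\,d\cos\theta_R\,d\phi/8\pi$. Since the boson has spin one, the general form is

$$
[d\sigma]=\sum_{L=0}^{2}\sum_{\ell\ge0}\ \sum_{|m|\le\min(L,\ell)}F^{L\ell}_m(\zeta)\,d^L_{m0}(\theta)\,d^\ell_{m0}(\theta_R)\,e^{im\phi},\qquad F_{-m}=F_m^*. \tag{2}
$$

We abbreviate $\lambda=L(L+1)$ and $\Lambda=\ell(\ell+1)$. The asymmetries are defined by

$$
\frac{\big(\int_0^1-\int_{-1}^0\big)d\cos\theta\,[d\sigma]}{\int_{-1}^1d\cos\theta\,[d\sigma]_U}=A_{FB}+A^x_{FB}\cos\phi+A^y_{FB}\sin\phi, \tag{3}
$$

where $[d\sigma]_U$ is the azimuthal average. The last two correspond to $A^{r,x}_{FB}$ and $A^{r,y}_{FB}$ of Ref. [5]. With $P_\ell=P_\ell(\cos\theta_R)$ and $U=\sum_\ell F_0^{0\ell}P_\ell$, Eq. (2) gives

$$
A_{FB}=\frac{1}{2U}\sum_\ell F_0^{1\ell}P_\ell,\qquad
A^x_{FB}-iA^y_{FB}=\sqrt{\frac23}\,\frac{\sin\theta_R}{U}\sum_{\ell\ge1}\frac{F_1^{2\ell}P_\ell'}{\sqrt\Lambda}. \tag{4}
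$$

Our only dynamical input is leading-power factorization with massless quarks [4]. As $Q\to\infty$ at fixed $z$ and $M_h$,

$$
[d\sigma]\to\tfrac34(1+\cos^2\theta)\sigma_T+\tfrac32\sin^2\theta\,\sigma_L+\tfrac32\cos\theta\,\sigma_A+\tfrac32\sin^2\theta\cos2\phi\,\sigma_G. \tag{5}
$$

Here $\sigma_I=\sum_aC_{I,a}\otimes D_1^a$ for $I=T,L,A$, with the single-hadron coefficient functions [6]. At tree level $\sigma_L=0$ and

$$
\begin{aligned}
\sigma_T&=\sigma_0\sum_qW_T^q\,(D_1^q+D_1^{\bar q}),& W_T^q&=e_q^2+\chi c_1^ec_1^q+\chi_{int}c_V^ec_V^q,\\
\sigma_A&=\sigma_0\sum_qW_A^q\,(D_1^q-D_1^{\bar q}),& W_A^q&=\chi c_3^ec_3^q+\chi_{int}c_A^ec_A^q.
\end{aligned} \tag{6}
$$

We use $\sigma_0=4\pi\alpha_{em}^2N_c/3Q^2$, $c_1=c_V^2+c_A^2$ and $c_3=2c_Vc_A$. The factors $\chi$ and $\chi_{int}$ are the $Z$ propagator and interference factors of Ref. [5].

The term $\sigma_G$ comes from linearly polarized gluons and starts at order $\alpha_s$ (Sec. III C). It has no $\sin2\phi$ partner, because charge conjugation removes the vector-axial interference for a tagged gluon. Terms with $m=\pm1$ would need a quark helicity flip and are absent.

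Expand $\sigma_I=\sum_\ell\sigma_I^\ell P_\ell$ and $\sigma_G=\sin^2\theta_R\sum_\ell\sigma_G^\ell P_\ell''$. The nonzero leading-power limits $f_m$ of the $F_m$ are then

$$
f_0^{0\ell}=\sigma_T^\ell+\sigma_L^\ell,\quad
f_0^{1\ell}=\tfrac32\sigma_A^\ell,\quad
f_0^{2\ell}=\tfrac12\sigma_T^\ell-\sigma_L^\ell,\quad
f_{\pm2}^{2\ell}=\sqrt{\frac{3(\ell+2)!}{2(\ell-2)!}}\,\sigma_G^\ell. \tag{7}
$$

### B. The formalism

The variables in Eq. (2) refer to the direction of the pair. We now replace that direction by an arbitrary one. For each event choose a null vector $n=(1,-\hat n)$, with $\hat n$ uniformly distributed. In the pair rest frame, $n\propto(1,-\hat n_R)$. We record

- the light-cone fraction $v=n\cdot p_h/n\cdot q\equiv\kappa e^t$,
- the polar angle of the electron from $\hat n$ and that of $h_1$ from $\hat n_R$,
- their relative azimuth in the plane transverse to $n$.

Expand the distribution in these variables as in Eq. (2), with $dv$ in place of $dz$, and call the coefficients $S_j^{L\ell}(v)$. They are measurable and vanish for $v>1$. From now on $L$ and $\ell$ are fixed and mostly suppressed.

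The pair axis makes angles $\beta$ and $\beta_R$ with $\hat n$ and $\hat n_R$. From $e^t=\cosh\eta+\sinh\eta\cos\beta$ and the boost to the rest frame,

$$
\cos\beta=\frac{e^t-\cosh\eta}{\sinh\eta},\qquad
\cos\beta_R=\frac{\cosh\eta-e^{-t}}{\sinh\eta}. \tag{8}
$$

The change of axes rotates the electron harmonics by $\beta$ and the hadron harmonics by $\beta_R$, about a common normal. Averaging over the common azimuth makes their new magnetic indices equal. Since $dz\,d\cos\beta/2=d\eta\,dv$, we obtain for $t>0$

$$
S_j(t)=\int_t^\infty d\eta\sum_mK_{mj}(\eta,t)F_m(\eta),\qquad K_{mj}=d^L_{mj}(\beta)\,d^\ell_{mj}(\beta_R). \tag{9}
$$

Let $u=\zeta/v$ and $\bar u=1-u$. Equation (8) gives $\sin\frac\beta2\sin\frac{\beta_R}2=-\mu\bar u/\sqrt u$ and $\cos\frac\beta2\cos\frac{\beta_R}2=(1+\delta\bar u)/\sqrt u$. The Jacobi form of the $d$ functions then yields

$$
K_{mj}=\nu_L\nu_\ell\,\frac{(-\mu\bar u)^a(1+\delta\bar u)^b}{u^{J}}\,
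P^{(a,b)}_{L-J}\!\Big(1+\frac{2(1+\delta)\bar u}{u}\Big)\,P^{(a,b)}_{\ell-J}(1+2\delta\bar u). \tag{10}
$$

Here $a=|m-j|$, $b=|m+j|$, $J=(a+b)/2$ and $\nu_L^2=(L+J)!(L-J)!/[(L-J+a)!(L-J+b)!]$. This Laurent polynomial defines $K$ for all $u>0$. At $u=1$ it is the unit matrix.

In the massless limit, $K_{mj}\to\delta_{mj}k_j(1/u)$ with $k_j(x)=x^{|j|}P^{(0,2|j|)}_{L-|j|}(2x-1)$. The Mellin transform of $k_j$ is

$$
\gamma_j(N)=\int_0^1dx\,x^{N-1}k_j(x)=\frac1{N+|j|}\prod_{i=|j|+1}^{L}\frac{N-i}{N+i}. \tag{11}
$$

The poles come from the monomials in $k_j$, the zeros from Jacobi orthogonality, and the normalization from $k_j(1)=1$. Integrating term by term also shows that $\int_0^1du\,u^{N-1}k_j(1/u)=-\gamma_j(-N)$.

We read $N$ as the operator $-v\,d/dv$ on functions that vanish for $v>1$. Then $1/(N+k)$ is the integral operator

$$
I_kf(\zeta)=\int_\zeta^1\frac{dv}{v}\Big(\frac\zeta v\Big)^kf(v). \tag{12}
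$$

At leading power, Eq. (9) reads $S_j=\gamma_j(N)f_j$. At finite $Q$ we define

$$
\hat f_j=\gamma_j(N)^{-1}S_j=f_j+\Delta f_j. \tag{13}
$$

We call the contribution of $f_j$ the twist-2 part and that of $\Delta f_j$ the dynamical remainder. In the twist expansion of Ref. [5], $F_{\pm1}$ starts at $1/Q$ and the other $F_m$ are corrected at $1/Q^2$. Since $K_{mj}=O(\kappa^{|m-j|})$, the remainder $\Delta f_{\pm1}$ is of order $1/Q$ and the others are of order $1/Q^2$.

This definition is the timelike version of Nachtmann's. A Mellin moment of $S_j$ counts pairs with a weight that is homogeneous in $n$, so it belongs to a single Lorentz representation. In the matching of Ref. [19], it can involve only QCD operators of that representation, with $Q$-independent coefficients. The twist-2 operators then depend on $M_h$ only through the DiFFs, and they give $\gamma_jf_j$ with no power correction. This argument motivates the names, but nothing below relies on it.

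The separation also has an exact physical property: *decays generate no remainder.* Suppose the pair comes from a narrow state of mass $M'$ and any spin. Define $S'_j$ for this parent, with the multipoles of its density matrix in place of the harmonics of $h_1$.

The parent can be brought to rest by a Lorentz transformation that preserves the direction of $n$. This changes neither the ratio of the light-cone fractions, nor the light-front spin, nor the angles of $h_1$ defined by $n$. Rotational invariance about $\hat n$ conserves $j$. Hence $S_j^{L\ell}=\sum_{\ell'}\mathcal P_j^{\ell\ell'}\otimes S_j'^{L\ell'}$, with a decay kernel $\mathcal P$ that does not depend on $Q$. Convolutions commute and $\gamma_j$ does not depend on $\ell$, so $\hat f=\mathcal P\otimes\hat f'$. Subtracting the leading-power limit $f=\mathcal P\otimes f'$ gives

$$
\Delta f=\mathcal P\otimes\Delta f'\qquad(v>M'/Q). \tag{14}
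$$

### C. The cross section at all orders in $M_h/Q$

We now show that the unique solution of Eq. (9) is

$$
F_m(\eta)=\int_\eta^\infty dt\sum_jK_{mj}(\eta,t)\,(\partial_t^2-j^2)S_j(t), \tag{15}
$$

with derivatives taken in the sense of distributions.

The first step is a differential equation for the kernel. It is the radial Casimir equation of the Lorentz group,

$$
(\partial_\eta^2+m^2)K_{mj}-\frac{(\lambda+\Lambda-2m^2)K_{mj}-\cosh\eta\,(r_mK_{m+1,j}+r_{m-1}K_{m-1,j})}{\sinh^2\eta}=(\partial_t^2+j^2)K_{mj}, \tag{16}
$$

where $r_m^2=(L-m)(L+m+1)(\ell-m)(\ell+m+1)$.

To verify it, differentiate Eq. (8). This gives $\partial_\eta\beta=\cot\beta_R/\sinh\eta$, $\partial_t\beta=-1/(\sin\beta_R\sinh\eta)$ and $(\partial_\eta^2-\partial_t^2)\beta=-\cot\beta/\sinh^2\eta$. The same relations hold with $\beta\leftrightarrow\beta_R$. Using $\cosh\eta\sin\beta\sin\beta_R=1-\cos\beta\cos\beta_R$, we find

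$$
-\sinh^2\eta\,(\partial_\eta^2-\partial_t^2)=\partial_\beta^2+\cot\beta\,\partial_\beta+\partial_{\beta_R}^2+\cot\beta_R\,\partial_{\beta_R}+2\cosh\eta\,\partial_\beta\partial_{\beta_R}. \tag{17}
$$

Let $p=(m\cos\beta-j)/\sin\beta$, and define $p_R$ in the same way from $\beta_R$. The $d$ functions satisfy

$$
(\partial_\beta^2+\cot\beta\,\partial_\beta)d^L_{mj}=(p^2+m^2-\lambda)d^L_{mj},\qquad
(\partial_\beta\mp p)d^L_{mj}=\pm\sqrt{(L\mp m)(L\pm m+1)}\,d^L_{m\pm1,j}.
$$

The ladder relations imply $2\partial_\beta\partial_{\beta_R}K_{mj}=r_mK_{m+1,j}+r_{m-1}K_{m-1,j}-2pp_RK_{mj}$.

Now put $\tan(\beta/2)=e^{-\rho}$, so that $\tan(\beta_R/2)=e^{-\rho-\eta}$. Then $p=m\sinh\rho-j\cosh\rho$, and $p_R$ is the same function of $\rho+\eta$. Therefore

$$
p^2+p_R^2-2pp_R\cosh\eta=(m^2-j^2)\sinh^2\eta.
$$

Inserting these relations in Eq. (17) gives Eq. (16) for real angles. Both sides are rational in $e^\eta$ and $e^t$, so it holds for all $u>0$.

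The second step concerns the composed kernel

$$
G_{jj'}(t,t')=\int_t^{t'}d\eta\sum_mK_{mj}(\eta,t)K_{mj'}(\eta,t'),\qquad 0<t\le t'. \tag{18}
$$

Apply $(\partial_{t'}^2+j'^2)-(\partial_t^2+j^2)$ to $G$ and use Eq. (16) under the integral. The matrix on the left of Eq. (16) is symmetric, so the integrand is a total derivative in $\eta$. After integration, the endpoint terms that remain are proportional to $(\partial_\eta+\partial_t)K$ at $t=\eta$. This vanishes because $K(\eta,\eta)=1$. Hence

$$
(\partial_t^2+j^2)G_{jj'}=(\partial_{t'}^2+j'^2)G_{jj'}.
$$

At fixed $\tau=t'-t$, Eq. (10) shows that $G$ is analytic in $e^{-t}$ inside the unit disk. Write $G=\sum_{k\ge0}e^{-kt}G_k(\tau)$. The last equation becomes

$$
2k\,G_k'+(k^2+j^2-j'^2)G_k=0,\qquad G_k(0)=0.
$$

Thus $G_k=0$ for $k\ge1$, and $G$ equals its massless limit, $\delta_{jj'}\int_0^\tau ds\,k_j(e^{-s})k_j(e^{\tau-s})$. By Eq. (11), the Laplace transform of this integral is $-\gamma_j(N)\gamma_j(-N)=1/(N^2-j^2)$. It follows that $G_{jj'}=\delta_{jj'}\sinh(j\tau)/j$, which is read as $\delta_{jj'}\tau$ for $j=0$.

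This is the Green function of $\partial_t^2-j^2$, so inserting Eq. (15) into Eq. (9) returns $S_j$. For uniqueness, set $S=0$ in Eq. (9) and differentiate in $t$. The result is a homogeneous Volterra equation of the second kind on a finite interval, whose only solution is $F=0$. This proves Eq. (15).

Finally, we substitute $S_j=\gamma_j\hat f_j$ and use $(N^2-j^2)\gamma_j(N)=-1/\gamma_j(-N)$. The cross section is then given by Eq. (2) with

$$
\boxed{\;F_m^{L\ell}(\zeta)=\sum_jB^{L\ell}_{mj}\,\big(f_j^{L\ell}+\Delta f_j^{L\ell}\big),\qquad
B_{mj}^{L\ell}=\frac{\int_0^1du\,u^{N-1}K_{mj}}{\int_0^1du\,u^{N-1}k_j(1/u)}\;} \tag{19}
$$

Each $B$ is a rational function of $N$, and hence a finite combination of products of the operators $I_k$. Its coefficients $\delta$ and $\mu$ are evaluated at the external $\zeta$ and stand to the left of all integrals. No expansion in $\alpha_s$ or $M_h/Q$ has been made.

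## III. The results at all orders

### A. The forward-backward asymmetry

The integrals in Eq. (19) are Euler beta functions. To evaluate them we use

$$
P_\ell(1+2x)=\sum_{k=0}^\ell\frac{(\ell+k)!}{(\ell-k)!\,k!^2}x^k,\qquad
(1+x)P_\ell'(1+2x)=\frac\Lambda2\sum_{k=0}^\ell\frac{(\ell+k)!}{(\ell-k)!\,k!^2}\frac{x^k}{k+1},
$$

where the second identity is the integrated Legendre equation. Define

$$
O^\ell_k=\frac{(\ell+k)!}{(\ell-k)!\,k!}\,\delta^k\,I_1I_2\cdots I_k,\qquad O_0^\ell=1. \tag{20}
$$

With sums over $0\le k\le\ell$, the operators needed below are

$$
\begin{aligned}
B^{0\ell}_{00}&=\sum_kO_k^\ell,\\
B^{1\ell}_{00}&=\sum_kO_k^\ell\big\{1+2[k+(k+1)\delta]I_1\big\},\\
B^{1\ell}_{0,\pm1}&=-\sqrt{2\Lambda}\,\mu\,I_0\sum_kO_k^\ell,\\
B^{2\ell}_{10}&=-\sqrt{6\Lambda}\,\mu\,I_1\sum_kO_k^\ell\big\{1+2[k+(k+2)\delta]I_2\big\},\\
B^{20}_{00}&=1+6\delta I_1+12\delta^2I_1I_2.
\end{aligned} \tag{21}
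$$

For example, in the second line the denominator of Eq. (19) is $(N+1)/[N(N-1)]$. The term $\delta^k\bar u^k$ of $P_\ell$ contributes to the numerator

$$
\delta^k\int_0^1du\,u^{N-1}\bar u^k\Big[1+\frac{2(1+\delta)\bar u}{u}\Big]=\frac{\delta^k\,k!\,[N-1+2(1+\delta)(k+1)]}{(N-1)N(N+1)\cdots(N+k)},
$$

and the ratio is the stated term.

Let $\hat\sigma_I$ be related to $\hat f$ as $\sigma_I$ is to $f$ in Eq. (7). Equation (4) then gives the exact asymmetry

$$
A_{FB}=\frac{\displaystyle\sum_{\ell,k}P_\ell\,O_k^\ell\Big[\tfrac34\big\{1+2[k+(k+1)\delta]I_1\big\}\hat\sigma_A^\ell-\sqrt{2\Lambda}\,\mu\,I_0\,\mathrm{Re}\,\Delta f_1^{1\ell}\Big]}{\displaystyle\sum_{\ell,k}P_\ell\,O_k^\ell\,(\hat\sigma_T^\ell+\hat\sigma_L^\ell)}, \tag{22}
$$

with all functions evaluated at $\zeta$. Its twist-2 part follows by removing the hats and dropping $\Delta f_1$. That part contains only $D_1$, and the coefficient functions of Ref. [6] give it at NNLO.

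The split between twist-2 and remainder is made wave by wave. The operators grow with $\ell$ at most like $\coth^\ell(\eta/2)$ times a power of $\ell$. The twist-2 sum therefore converges on its own if the waves decay geometrically at a faster rate, and in particular for the usual $s$- and $p$-wave truncation [3].

Integrating over $\xi$ leaves only $\ell=0$, so that

$$
A_{FB}=\frac34\,\frac{\hat\sigma^0_A(\zeta)+\dfrac{2\kappa^2\zeta}{\zeta^2-\kappa^2}\displaystyle\int_\zeta^1\frac{dv}{v^2}\,\hat\sigma^0_A(v)}{\hat\sigma^0_T(\zeta)+\hat\sigma^0_L(\zeta)}. \tag{23}
$$

For $\kappa\to0$ and at tree level, this reduces to the leading-twist asymmetry of Ref. [5] once $D_1^{\bar q}$ is dropped. Dropping it corresponds to identifying the recoiling jet as an antiquark.

Without such a tag, the higher waves are essential for pairs like $\pi^+\pi^-$. A $CP$ transformation reverses $\vec p_h$, while it preserves the beam direction and the rest-frame direction of $h_1$. For a particle-antiparticle pair it therefore requires

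$$
F_m^{L\ell}=(-1)^{L+\ell}F_{-m}^{L\ell}. \tag{24}
$$

Equation (23) then vanishes identically, and the asymmetry starts with $\ell=1$. The twist-2 part of that wave is

$$
F_0^{11}=\tfrac32\big[1+4\delta I_1+4\delta(1+2\delta)I_1^2\big]\sigma_A^1. \tag{25}
$$

The lowest waves can be checked against deep inelastic scattering. Under crossing, the Nachtmann variable becomes $1/\zeta$ and $(1+4x^2M^2/Q^2)^{1/2}$ becomes $1/(1+2\delta)$. The operator in Eq. (23) and $B^{20}_{00}$ then have the same coefficients as the target mass corrections to $F_3$ and $F_2$ [17]. Likewise, Eq. (25) matches those to $g_1-(4x^2M^2/Q^2)g_2$ [18].

The denominator of Eq. (23) gives the twist-2 spectrum $d\sigma/dz=f_0^{00}(\zeta)$. The rescaling prescription [16] gives $(1+\delta)f_0^{00}(\zeta)$ instead. Decays distinguish the two. An isotropic decay into two massless particles produces the spectrum $2\int_x^1(d\zeta/\zeta)\,d\sigma/dz$ at energy fraction $x>\kappa$. This agrees with the leading-power spectrum of the massless daughters only for the first form, as Eq. (14) requires.

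### B. Estimation of the twist-4 contributions

For $M_h=1$ GeV and $\zeta=0.3$, Eq. (1) gives $\delta=0.11$, $\mu=0.35$ and $z=0.33$ at $Q=10.58$ GeV. At the $Z$ pole it gives $\delta=1.3\times10^{-3}$ and $\mu=0.037$.

If $\sigma_A^0$ is positive and decreasing, then $0\le I_1\sigma_A^0\le(1-\zeta)\sigma_A^0$. The twist-2 part of Eq. (23) thus exceeds the leading-power asymmetry at $\zeta$ by a fraction of at most $2\delta(1-\zeta)$. This is 15% at the lower energy and 0.2% at the $Z$ pole.

To compare with the twist-4 expansion, we expand Eq. (19) to find

$$
B_{00}^{L\ell}=1+\delta\big[(\lambda+\Lambda)I_1+\lambda\Lambda I_1^2\big]+O(\delta^2),
$$

and use $\zeta=z-\kappa^2/z+O(\kappa^4)$. Let $F_T$, $F_L$ and $F_A$ be the finite-$Q$ coefficients of the first three angular structures in Eq. (5). At tree level and through order $\kappa^2$, their twist-2 parts are

$$
\begin{aligned}
F^\ell_{T,A}&=\Big\{1+\frac{\kappa^2}{z^2}\big[-z\partial_z+(2+\Lambda)I_1+2\Lambda I_1^2\big]\Big\}\sigma^\ell_{T,A}(z),\\
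F_L^\ell&=-\frac{2\kappa^2}{z^2}I_1(1+\Lambda I_1)\,\sigma_T^\ell(z).
\end{aligned} \tag{26}
$$

The same operator acts on $\sigma_T$ and $\sigma_A$. This agrees with the angular structure found in Ref. [5], where the azimuthally averaged twist-4 terms are either proportional to the Born distribution or purely longitudinal. The estimate made there needs the quark transverse momentum as an input, whereas Eq. (26) has no free parameter.

The sign of $F_L$ shows that the remainder cannot simply be neglected. For $\ell=0$, the exact function $F_L^0=(F_0^{00}-2F_0^{20})/3$ is the cross section for a boson of zero helicity, so it is non-negative. By Eq. (21), the part $\Delta F_L^0$ that comes from $\Delta f$ must therefore satisfy

$$
\Delta F_L^0\ \ge\ 2\delta\,I_1(1+2\delta I_2)\,(\sigma_T^0-2\sigma_L^0)-\sigma_L^0. \tag{27}
$$

This bound holds at all orders. At tree level its right-hand side is positive and fixed by $D_1$. In that approximation the dynamical longitudinal term is at least as large as the kinematic one and has the opposite sign.

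### C. The azimuthal asymmetries

The asymmetry $A^x_{FB}$ receives a gluon contribution through $B_{1,\pm2}$, so we first calculate $\sigma_G=C_G\otimes H^g$. We define $H^g$ so that a gluon polarized at azimuth $\phi_g$ fragments with density $D_1^g+\cos2(\phi-\phi_g)H^g$. The analogous effect for vector mesons was studied in Ref. [21].

Label the quark, antiquark, gluon and the two leptons by $1,\dots,5$. For fixed fermion helicities, the two gluon-helicity amplitudes are, up to phases [22],

$$
A_+=\frac{\langle24\rangle^2}{\langle13\rangle\langle32\rangle\langle45\rangle},\qquad A_-=\frac{[15]^2}{[13][32][45]}.
$$

In units of the Born cross section, the distribution in the quark energy fractions $x_1,x_2$ is $(\alpha_sC_F/2\pi)\,3Q^2(|A_+|^2+|A_-|^2)$. The factor $3Q^2$ is fixed by the beam average, which must give $(x_1^2+x_2^2)/[(1-x_1)(1-x_2)]$.

Take spinors proportional to $(1,w_i)$, with the gluon at $w=\infty$ and with energy $xQ/2$. Up to a phase,

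$$
A_+A_-^*=\frac{(w_2-w_4)^2(w_1-w_5)^2}{x^2Q^2(w_4-w_5)^2}.
$$

Averaging over the azimuth of the quark pair sets $w_1=w_2=0$ and leaves the modulus $\sin^2\theta/(4x^2Q^2)$. The integral over $x_1$ gives a factor $x$. The difference between polarizations parallel and perpendicular to the beam plane is therefore $\frac32\sin^2\theta\,C_G$, with

$$
C_G(x)=\sigma_0\sum_qW_T^q\,\frac{\alpha_sC_F}{2\pi}\,\frac1x+O(\alpha_s^2). \tag{28}
$$

The sign follows from the soft limit. There the gluon is polarized toward the quark axis, which lies preferentially along the beam.

Equation (10) gives $K_{12}+K_{1,-2}=-2\mu\sqrt{(\ell+2)/(\ell-1)}\,g_\ell(u)/u^2$ for $L=2$, where

$$
g_\ell(u)=\bar u(1+\delta\bar u)\Big[(1+\delta\bar u)^2P^{(1,3)}_{\ell-2}(1+2\delta\bar u)+\mu^2\bar u^2P^{(3,1)}_{\ell-2}(1+2\delta\bar u)\Big].
$$

The denominator in Eq. (19) is now $1/(N-2)$, and it is removed by one integration by parts. Combining this with Eq. (21), we obtain the twist-2 parts

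$$
A^x_{FB}=-\frac{\mu\sin\theta_R}{U}\sum_{\ell\ge1}P_\ell'\,X_\ell,\qquad A^y_{FB}=0, \tag{29}
$$

$$
X_\ell=I_1\sum_kO_k^\ell\big\{1+2[k+(k+2)\delta]I_2\big\}(\sigma_T^\ell-2\sigma_L^\ell)-2(\ell+2)\int_\zeta^1\frac{dv}{\zeta}\,g_\ell'(\zeta/v)\,\sigma_G^\ell(v). \tag{30}
$$

The last term is present for $\ell\ge2$. With Eq. (28), the twist-2 part of $A^x_{FB}$ is complete at NLO. The remainder adds $\sum_jB_{1j}\Delta f_j$ to $F_1^{2\ell}$ in Eq. (4).

The result $A^y_{FB}=0$ follows because all $B_{mj}$ and $f_j$ are real. A nonzero $A^y_{FB}$ is thus purely dynamical, at every order in $\alpha_s$ and $M_h/Q$.

The weight $W_T^q$ contains $e_q^2$, so $A^x_{FB}$ is nonzero for photon exchange alone. This term is present in the cross section of Ref. [5], but it is missing from the asymmetry quoted there.

At order $1/Q$, Eq. (29) gives a Wandzura-Wilczek relation. Let $R_T$ be the transverse momentum of $h_1$ relative to the pair axis. Normalize the twist-3 DiFF $D^{\sphericalangle}$ by writing the tree-level photon cross section as proportional to

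$$
(1+\cos^2\theta)D_1+\frac{2|R_T|}{zQ}\sin2\theta\cos\phi\,D^{\sphericalangle}.
$$

Since $\sin\theta_R\,\partial/\partial\cos\theta_R=(|R_T|/M_h)\,\partial/\partial\xi$, the partial waves can be summed, and the twist-2 part is

$$
D^{\sphericalangle}(z,\xi,M_h)=-z\int_z^1\frac{dv}{v^2}\,\frac{\partial D_1(v,\xi,M_h)}{\partial\xi}. \tag{31}
$$

For $\ell=2$, set $D_1=P_2F_{1LL}$ and $|R_T|D^{\sphericalangle}=M_h\sin2\theta_R\,F_{LT}$. Then $F_{LT}=-\frac{3z}{2}\int_z^1dv\,F_{1LL}/v^2$, which is the relation Song obtained from the QCD equations of motion [15]. For $\ell=1$, the kernel is the one found for $G_T$ in Ref. [14]. These operator calculations check both our result and the identification of the twist-2 part in Eq. (13).

## IV. Summary

We have derived a representation of the hadron pair cross section in electron positron annihilation that is exact in $M_h/Q$ for every partial wave. It gives the twist-2 parts of the three collinear forward-backward asymmetries in closed form at any order in $\alpha_s$. With known coefficient functions and Eq. (28), the twist-2 part of $A_{FB}$ is determined at NNLO and that of $A^x_{FB}$ at NLO, while that of $A^y_{FB}$ vanishes.

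The mass corrections commute with resonance decays and contain the known Wandzura-Wilczek relations as special cases. The dynamical remainder is isolated in measurable functions $\Delta f_j$, and positivity bounds its longitudinal part from below. Its calculation beyond tree level remains open, as does the extension to a measured jet axis.
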